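\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoreme}{Theorem}
\renewcommand{\thetheoreme}{\Alph{theoreme}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Periods of conservative maps with rational rotational direction]{The periods of conservative surface homeomorphisms with rational rotational direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

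\begin{abstract}
Let $f\neq\Id$ be a homeomorphism of a closed surface $S$ of genus $g\geq2$ that is isotopic to the identity and preserves a probability measure of total support with rotation vector $s\rho$, where $s\geq 0$ and $\rho\in H_1(S,\Z)\setminus\{0\}$. We prove that $f$ has periodic orbits of every sufficiently large least period, and that these approximate the rotation vector of any ergodic measure. If $s>0$, every integer $q\geq\max(2g,\,g+1/s)$ is the least period of a non-contractible orbit, and the orbits of period at most $n$ represent at least $(3s/\pi^2-o(1))n^2$ free homotopy classes. This constant is optimal.

When the entropy is zero, all periods $q\geq1/s$ occur. We show that this fails in general: no threshold independent of the genus exists.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Rotation vector, least period, Poincar\'e--Birkhoff theorem, linked twist map

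\medskip
\noindent{\bf MSC 2020:} 37C25, 37E30, 37E45

\tableofcontents

\section{Introduction}

\subsection{Rotation vectors and intervals of rotation}

Throughout, $S$ is a closed oriented surface of genus $g\geq2$ and $\Homeo_*(S)$ is the group of its homeomorphisms that are isotopic to the identity. Given $f\in\Homeo_*(S)$ and an isotopy $I$ from $\Id$ to $f$, we write $I(z)$ for the path followed by $z$, and $I^q(z)$ for the concatenation $I(z)\cdots I(f^{q-1}(z))$. Since $g\geq2$, the homotopy classes of these paths do not depend on $I$. The \emph{rotation vector} $\rot_f(\mu)\in H_1(S,\R)$ of an invariant probability measure $\mu$ is characterized by
\[\langle[\alpha],\rot_f(\mu)\rangle=\int_S\Big(\int_{I(z)}\alpha\Big)\,d\mu(z)\quad\text{for every closed $1$-form }\alpha .\]
We call $f$ \emph{conservative} if it preserves a Borel probability measure with total support.

The word \emph{period} always means least period. If $O$ is the orbit of a point $z$ of period $q$, we denote by $\kappa(O)$ the free homotopy class of the loop $I^q(z)$ and by $[O]$ its homology class, and we set $\rot_f(O)=[O]/q$. The orbit is \emph{contractible} if $\kappa(O)$ is trivial.

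Let $\kappa$ be a free homotopy class and $a>0$. We say that $(\kappa,a)$ is an \emph{exact interval of rotation} of $f$ if there are pairwise distinct periodic orbits $O_{p/q}$, indexed by the irreducible fractions $p/q\in(0,a]$, such that
\[O_{p/q}\text{ has period }q\qquad\text{and}\qquad\kappa(O_{p/q})=\kappa^p .\]
In particular every integer $q\geq1/a$ is then a period. The interval is \emph{primitive} if $\kappa$ is neither trivial nor a proper power. We define the \emph{total length}
\[\ell(f)=\sum_{\kappa}\,\sup\{a\mid(\kappa,a)\text{ is a primitive exact interval of rotation}\}\in[0,+\infty],\]
with $\sup\emptyset=0$.

\subsection{The main theorem}

Guih\'eneuf, Le Calvez and Passeggi \cite{GLP} and, independently, Prasad \cite{Pr} proved that $f$ has infinitely many periodic orbits as soon as it preserves a measure of total support whose rotation vector belongs to $\R H_1(S,\Z)$. The case of a zero rotation vector is due to Franks and Handel \cite{FH} and to Le Calvez \cite{L2}. In \cite{GLP} the orbits come in \emph{homotopical intervals of rotation} close to any ergodic rotation vector. These are families like the ones above, except that the periods are known only up to a bounded, unspecified factor. Our main result removes this factor and bounds the intervals from below in terms of the rotation vector.

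\begin{theoreme}\label{th:main}
Let $f\in\Homeo_*(S)\setminus\{\Id\}$ preserve a Borel probability measure $\lambda$ with total support. Suppose that $\rot_f(\lambda)=s\rho$, where $s\geq0$ and $\rho\in H_1(S,\Z)\setminus\{0\}$.
\begin{enumerate}
\item For every ergodic invariant probability measure $\nu$ and every neighborhood $\mathcal U$ of $\rot_f(\nu)$, there is an exact interval of rotation $(\kappa,a)$ with $a[\kappa]\in\mathcal U$.
\item If $s>0$, there is a primitive exact interval of rotation $(\kappa,1/n_0)$, where
\[n_0=g+\max(g,\lceil1/s\rceil).\]
In particular, every integer $q\geq n_0$ is the period of a non-contractible orbit.
\item If $s>0$, then $\ell(f)\geq s$. More precisely, either $(\kappa,s)$ is an exact interval of rotation for the class $\kappa$ of some non-separating simple loop, or $\ell(f)=+\infty$ and $f$ has positive topological entropy.
\end{enumerate}
\end{theoreme}

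Let $N_f(q)$ be the number of nontrivial classes $\kappa(O)$, where $O$ ranges over the orbits of period $q$, and let $\varphi$ be Euler's function.

\begin{corollary}\label{co:count}
Under the hypotheses of Theorem~\ref{th:main}, the following holds.
\begin{enumerate}
\item For every ergodic $\nu$ there are orbits $O_q$ of period $q$, one for each large integer $q$, such that $\rot_f(O_q)\to\rot_f(\nu)$.
\item One has
\[\liminf_{q\to\infty}\frac{N_f(q)}{\varphi(q)}\geq s\qquad\text{and}\qquad\liminf_{n\to\infty}\frac1{n^2}\sum_{q\leq n}N_f(q)\geq\frac{3s}{\pi^2}.\]
\item If $s>0$ and $f$ has zero entropy, every integer $q\geq1/s$ is the period of a non-contractible orbit.
\end{enumerate}
\end{corollary}

\begin{proof}
A fixed interval of length $a$ contains $(a+o(1))\varphi(q)$ irreducible fractions of denominator $q$, and $\sum_{q\leq n}\varphi(q)\sim3n^2/\pi^2$. Moreover a nontrivial class is a positive power of a primitive class in only one way. The three assertions now follow from items (1) and (3) of the theorem.
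\end{proof}

\begin{remark*}
The constants in item (3) and in the corollary are optimal, in every genus and for every $s>0$. Fix $a>s$. On a surface of area $1$, take a non-separating annulus $\R/\Z\times[0,c]$ with area form $dx\wedge dy$, where $s/a<c<1$. Let $f(x,y)=(x+v(y),y)$, extended by the identity, where $v\geq0$ is smooth and vanishes near $0$ and $c$, with $\max v=a$ and $\int v=s$. The rotation vector is $s$ times the class of the core. One has $\ell(f)=a$ and $N_f(q)\sim a\varphi(q)$, and no non-contractible orbit has period less than $1/a$. So the term $1/s$ in $n_0$ cannot be replaced by $\theta/s$ with $\theta<1$.
\end{remark*}

This example and Corollary~\ref{co:count}(3) suggest that the right threshold is always $1/s$. In particular, a nonzero integral rotation vector would force a non-contractible fixed point. Our second result disproves this, together with every variant that is independent of the genus.

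\begin{theoreme}\label{th:example}
There is an absolute constant $C$ with the following property. For every integer $n\geq1$, every real $s>0$ and every $g\geq C(1+s)^3n^9$, the closed surface of genus $g$ carries an area preserving $C^\infty$ diffeomorphism $f$, isotopic to the identity, such that:
\begin{itemize}
\item the normalized area has rotation vector $s\rho$, with $\rho\in H_1(S,\Z)$ indivisible;
\item every periodic point of period at most $n$ is a contractible fixed point.
\end{itemize}
\end{theoreme}

Thus for $s=1$ the best threshold lies between a constant times $g^{1/9}$ and $2g$. We do not determine its order of growth.

The first item of Theorem~\ref{th:main} rests on a statement that needs no assumption on the rotation vector.

\begin{theoreme}\label{th:cofinite}
Let $f\in\Homeo_*(S)$ be conservative, and let $O$ be a periodic orbit that is not a contractible fixed point. For every neighborhood $\mathcal U$ of $\rot_f(O)$ there is an exact interval of rotation $(\kappa,a)$ with $a[\kappa]\in\mathcal U$. Consequently, the set of periods of a conservative element of $\Homeo_*(S)$ is either $\{1\}$ or cofinite.
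\end{theoreme}

\begin{remark*}
If $(\kappa,a)$ is exact and $0<p_0/q_0\leq a$, then $(\kappa^{p_0},q_0)$ is a homotopical interval of rotation in the sense of \cite{GLP}. So Theorem~\ref{th:main}(1) strengthens the main theorem of \cite{GLP}, which we use in its proof. Items (2) and (3) do not use that theorem.
\end{remark*}

\begin{remark*}
The closest quantitative result is Prasad's \cite[Section~4]{Pr}: for area preserving maps with $s>0$, his argument gives one non-contractible orbit of period less than $n_0$. Theorem~\ref{th:main}(2) gives all the periods from $n_0$ on, and Theorem~\ref{th:example} shows that the genus cannot be removed from his bound either. Theorem~\ref{th:cofinite} sharpens, for conservative maps, Le Calvez's result \cite{L3} that the set of periods is $\{1\}$ or unbounded. For quadratic growth in the annulus, see \cite{LWY}.
\end{remark*}

\begin{remark*}
Forcing theory \cite{LT} produces many periodic orbits from two orbits whose geodesics cross; see \cite{Lel,GM,GGL,Gu}. The realization theorem of \cite{GGL} controls their periods up to a multiplicative constant depending on the map. Here we need, and prove in Proposition~\ref{prop:torus}, a version in which the only loss is an additive $1$.
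\end{remark*}

\subsection{Idea of the proof}

Exact intervals come from the Poincar\'e--Birkhoff theorem in an annular covering space, provided that no essential loop is disjoint from its image there. As in \cite{GLP}, this holds when the flux of $\lambda$ through the core vanishes. Otherwise we use two periodic orbits with crossing geodesics. Their deck transformations generate the group of a punctured torus, to which $f$ lifts. Franks' realization theorem on the torus then gives a new orbit, with explicit period, whose annulus is crossed in both directions.

Items (2) and (3) also need a family of orbits whose total homology is a multiple of $\rho$ and whose total period is controlled. Following Prasad, we get it from periodic Floer homology. An approximation lemma transfers this to arbitrary measures of total support.

The maps of Theorem~\ref{th:example} are products of twists in annuli. We build a family of few curves whose homology classes add up to a highly divisible class, and whose crossings are ordered so that no short orbit can close up.

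\section{Definitions, notations and preliminaries}

\subsection{Covering spaces}\label{ss:covers}

We fix a hyperbolic metric and write $S=\D/\G$. An identity isotopy of $f$ lifts to $\D$ and ends at a lift $\tilde f$ that commutes with $\G$. A periodic point of period $n$ has a lift $\tilde z$ with $\tilde f^n(\tilde z)=T\tilde z$ for some $T\in\G$. If $T\neq\Id$, the \emph{geodesic} of the orbit is the projection of the axis of $T$. Two orbits, possibly equal, \emph{cross} if their geodesics have a transverse intersection. We write $\wedge$ for the intersection form on homology.

There is always a contractible fixed point: otherwise the geodesics from $\tilde z$ to $\tilde f(\tilde z)$ would define a nowhere vanishing vector field on $S$.

By \cite{BCL}, $f$ has a \emph{maximal} identity isotopy $I$. Let $\mathrm{dom}(I)$ be the set of points that are not fixed by the whole isotopy. Maximality means that the lift of $f$ defined by $I$ on the universal cover of $\mathrm{dom}(I)$ has no fixed point.

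Let $V$ be either $S$ or a connected component of $\mathrm{dom}(I)$, with $I$ maximal. We denote by $\tilde V$ its universal cover, which is a plane, by $\G_V$ the deck group, and again by $\tilde f$ the lift defined by the isotopy. The group $\G_V$ is free or is a surface group. So each nontrivial element is a positive power of a unique \emph{primitive} element, which generates its centralizer, and distinct positive powers of a nontrivial element are not conjugate.

For $T\in\G_V\setminus\{\Id\}$, let $\kappa_T$ and $[T]$ be its free homotopy and homology classes in $S$, and let $\hat f$ be the map induced by $\tilde f$ on the annulus $\hat V=\tilde V/T$. One can add a boundary circle to at least one end of $\hat V$ so that $\hat f$ extends, the added points being fixed with rotation number $0$; see \cite[Sections~2.3 and~2.4]{GLP}. When $V=S$ this can be done at both ends, and gives a closed annulus. We call the result the \emph{extended annulus}. We say that $T$ has the \emph{intersection property} if every essential simple loop of $\hat V$ meets its image by $\hat f$.

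\subsection{Periodic orbits in the plane, the annulus and the torus}

We use Brouwer's theorem: an orientation preserving homeomorphism of the plane that has a periodic point has a fixed point. In the next two statements the homeomorphism is isotopic to the identity and a lift $F$ is fixed.

\begin{theorem}\label{th:PB}
Consider a homeomorphism of an open, half-closed or closed annulus.
\begin{enumerate}
\item \textup{(\cite{L1}; see \cite[Theorem~2.1]{GLP}.)} Suppose that two positively recurrent points have rotation numbers $a_1<a_2$, and that every essential simple loop in the interior meets its image. Then each irreducible $p/q\in(a_1,a_2)$ is the rotation number of an orbit of period $q$.
\item \textup{(\cite{F1}; see also \cite{H}.)} If the annulus is closed and some point has a rational rotation number, then some periodic point has this rotation number.
\end{enumerate}
\end{theorem}

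\begin{theorem}[\cite{MZ,F2}]\label{th:franks}
The rotation set of a homeomorphism of $\T^2$ is convex. If it contains $w/q$ in its interior, where $w\in\Z^2$ and $q\geq1$, then $F^q(x)=x+w$ for some $x\in\R^2$.
\end{theorem}

\subsection{Periodic orbits in higher genus}

We need the following parts of three known results.

\begin{theorem}\label{th:known}
Let $f\in\Homeo_*(S)$.
\begin{enumerate}
\item \textup{(\cite[Th\'eor\`eme~C]{Lel}.)} If $\nu$ and $\mu$ are invariant, $\nu$ is ergodic and $\rot_f(\nu)\wedge\rot_f(\mu)\neq0$, then $\rot_f(\nu)$ is a limit of rotation vectors of periodic orbits.
\item \textup{(\cite{GLP}.)} Under the hypotheses of Theorem~\ref{th:main}, let $\nu$ be an ergodic measure other than the Dirac mass at a contractible fixed point. Then $\rot_f(\nu)$ is a limit of rotation vectors of periodic orbits whose periods tend to infinity.
\item \textup{(\cite{GGL}.)} If two periodic orbits, possibly equal, cross, then $f$ has positive topological entropy.
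\end{enumerate}
\end{theorem}

The last tool is the non-vanishing theorem of Cristofaro-Gardiner, Prasad and Zhang \cite{CPZ}, in the explicit form used in \cite[Section~4]{Pr}: the periodic Floer homology of a monotone class of degree greater than $2g-2$ is nonzero. We only need the following consequence.

\begin{theorem}[\cite{CPZ,Pr}]\label{th:PFH}
Let $h$ be a smooth diffeomorphism of $S$, isotopic to the identity, that preserves an area form $\omega$ of total area $1$ and whose periodic orbits are nondegenerate. Let $q\geq g$ be an integer with $q\rot_h(\omega)\in H_1(S,\Z)$. Then there are periodic orbits $O_1,\dots,O_r$, repetitions being allowed, whose periods add up to $q+g-1$ and such that $\sum_i[O_i]=q\rot_h(\omega)$.
\end{theorem}

To see this, identify the mapping torus with $\T\times S$. The class of the $2$-form induced by $\omega$ is dual to $[\T]+\rot_h(\omega)$, and the Euler class of the fibration is dual to $(2-2g)[\T]$. The class $\Gamma=(q+g-1)[\T]+q\rot_h(\omega)$ satisfies
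\[2\Gamma+(2-2g)[\T]=2q\big([\T]+\rot_h(\omega)\big),\]
so it is monotone, and its degree exceeds $2g-2$. Any generator of the corresponding chain complex is a family of orbits as in the statement.

\section{Linked twist maps without short periodic orbits}

This section proves Theorem~\ref{th:example} and is independent of the following ones. Fix $n$ and $s$, and set
\[m=n+1,\qquad b=\lceil6sm(n+2)\rceil,\qquad k=b^2+b+1 .\]

\subsection{A combinatorial lemma}

We consider tokens, each with a fixed \emph{colour} in $\{0,\dots,n+1\}$ and a variable \emph{height} in $\Z$. A \emph{move} exchanges the heights of two tokens whose heights differ by exactly $1$ and whose colours differ by at most $1$.

\begin{lemma}\label{le:tokens}
Place $m$ tokens at each of the heights $0,\dots,2b$, as follows:
\begin{itemize}
\item \emph{climbers}, of colour $0$, at the heights $0,\dots,b-1$;
\item \emph{descenders}, of colour $n+1$, at the heights $b,\dots,2b-1$;
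\item \emph{helpers}, one of each colour $0,\dots,n$, at the height $2b$.
\end{itemize}
There is a sequence of at most $12b^2m^3$ moves, involving every token, that raises each climber by $b$, lowers each descender by $b$ and returns each helper to the height $2b$.
\end{lemma}

\begin{proof}
Call \emph{car} the set of the $n$ helpers of colours $1,\dots,n$. Suppose that the whole car is at one height. The remaining token at this height is the \emph{passenger}. List by increasing colour the $2m$ tokens located at this height and at an adjacent one. The colours $1,\dots,n$ all occur, so neighbors in the list have colours differing by at most $1$. Two words with $m$ zeros and $m$ ones are joined by at most $m^2$ transpositions of neighboring letters. Hence any redistribution of the $2m$ tokens, with $m$ at each of the two heights, can be achieved in at most $m^2$ moves.

In particular, the car and its passenger can change places with the whole content of an adjacent height, and the passenger can be exchanged with any token at an adjacent height. By moving the car down, making one exchange and moving the car back up, we exchange the passenger with any chosen token below it and leave all the other heights unchanged. This takes at most $4bm^2$ moves. Three such operations exchange a chosen climber with a chosen descender and restore the passenger. Performing $bm$ of these exchanges proves the lemma. We may assume that the car moves at least once, so that every token takes part in a move.
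\end{proof}

\subsection{The surface}

We use the sequence of Lemma~\ref{le:tokens} in $b$ \emph{rounds}. In round $w\in\{1,\dots,b\}$ all heights are shifted by $(w-1)b$. Each round has its own $m$ helpers, but the $bm$ climbers and the $bm$ descenders are common to all rounds. A climber goes through the rounds in the order $1,\dots,b$, and a descender in the order $b,\dots,1$. Within a round, every token follows the order of the moves. With these conventions each token has a well defined itinerary of heights: a climber goes from $j$ to $j+b^2$ and a descender from $j+b^2$ to $j$, for some $0\leq j<b$. The heights that occur are exactly $0,\dots,k-1$. The total number $M$ of moves is at most $12b^3m^3$.

Pair each climber with a descender that starts at the height where the climber ends. We form oriented circles $\Gamma$ from \emph{active} intervals of length $1$ and \emph{idle} intervals of length $n+1$.
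\begin{itemize}
\item Each pair gives a circle made of an active interval for the climber, an idle interval, an active interval for the descender and another idle interval.
\item Each helper gives a circle made of one active interval and one idle interval.
\end{itemize}
Inside the active interval of a token we choose disjoint closed intervals of a small length $\delta$, one for each of its moves, in the order in which it makes them. Each remaining arc of $\Gamma$ inherits a height.

Equip the annulus $A_\Gamma=\Gamma\times[0,1]$ with the form $dx\wedge dy$. Consider a move in which a token of $\Gamma$ goes from height $j$ to $j+1$ and a token of $\Gamma'$ goes from $j+1$ to $j$. We have $\Gamma\neq\Gamma'$, because the colours of a climber and a descender differ by at least $2$. If $[x_0,x_0+\delta]\subset\Gamma$ and $[x'_0,x'_0+\delta]\subset\Gamma'$ are the intervals of this move, we glue
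\[(x_0+\delta t,\,y)\in A_\Gamma\quad\text{to}\quad(x'_0+\delta(1-y),\,t)\in A_{\Gamma'},\qquad t,y\in[0,1].\]
This identification preserves $dx\wedge dy$. In the resulting \emph{crossing rectangle}, $\Gamma$ runs east and $\Gamma'$ runs south. We obtain an oriented surface with corners $N$, of area at most $3bm(n+2)$. The cores $\Gamma\times\{1/2\}$, still denoted $\Gamma$, form an oriented graph $G$ whose vertices are the moves and whose edges have heights.

We now use Alexander's numbering of the regions of a link diagram. Along an edge of height $j$, give the label $j$ to the right side of $N$ and the label $j+1$ to the left side. These labels agree at the corners: in the crossing above, both sides meeting at the south-west corner have label $j$, those at the north-west and south-east corners have label $j+1$, and those at the north-east corner have label $j+2$. So each boundary component of $N$ has a label in $\{0,\dots,k\}$. For each $j\in\Z/k\Z$, glue one connected oriented surface $F_j$ along all the components whose label is congruent to $j$. The result is a closed connected oriented surface $S$.

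\begin{lemma}\label{le:divisible}
One has $\sum_\Gamma[\Gamma]=k\rho$ with $\rho\in H_1(S,\Z)$ indivisible. The genus of $S$ can be any integer $g\geq1+5M/2$.
\end{lemma}

\begin{proof}
A path that crosses an edge of $G$ from right to left passes from the component of $S\setminus G$ containing some $F_j$ to the one containing $F_{j+1}$. So the intersection number of any loop with $\sum[\Gamma]$ is a multiple of $k$. It equals $\pm k$ for a loop that visits $F_0,F_1,\dots,F_{k-1},F_0$ in turn. The first assertion follows because the intersection form is unimodular.

We have $\chi(N)=-M$, and $N$ has at most $4M$ boundary components. If the $F_j$ are planar, then $\chi(S)\geq-5M$. Adding handles to $F_0$ gives every larger genus.
\end{proof}

Since $M\leq12b^3m^3$ and $b\leq36(1+s)n^2$, this covers all $g\geq C(1+s)^3n^9$ for a suitable absolute constant $C$.

\subsection{The map}

By the choice of $b$, we have $k/(2s)>3bm(n+2)$. So $dx\wedge dy$ extends to a smooth area form on $S$ of total area $k/(2s)$. Choose a smooth function $v:[0,1]\to[0,1]$ that vanishes near $0$ and $1$ and has integral $1/2$. Let $\tau_\Gamma$ be the twist $(x,y)\mapsto(x+v(y),y)$ of $A_\Gamma$, extended by the identity. It preserves the area, and the rotation vector of the normalized area is $(s/k)[\Gamma]$.

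Let $f$ be the composition of all the $\tau_\Gamma$ in the following order. First come the circles of the pairs and of the helpers of colour $0$. Then come the helpers of colour $1$, then those of colour $2$, and so on up to colour $n$. Rotation vectors add under composition, so by Lemma~\ref{le:divisible} the rotation vector of $f$ is $s\rho$. Let $I$ be the concatenation of the isotopies $(x,y)\mapsto(x+tv(y),y)$.

\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $z$ have period $q\leq n$. We show that the loop $I^q(z)$ is constant. Suppose that it is not. Then it is a cyclic concatenation of nonconstant horizontal segments in the annuli $A_\Gamma$. Each segment is positively oriented and has length at most $1$, and each annulus contributes at most one segment per iterate.

The part of $A_\Gamma$ above an idle interval meets no other annulus. If the loop entered its interior, it would have to run through all of it, which takes at least $n+1$ iterates. So each segment lies above one active interval. We give it the colour of the corresponding token. Two consecutive segments either lie above the same active interval or meet in a crossing rectangle. Hence their colours differ by at most $1$.

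Project $N$ onto $G$ by collapsing the crossing rectangles and the other vertical segments to points. The image of the loop follows the orientation of $G$. It is not constant, because inside a crossing rectangle the loop only moves east or south. So it contains an oriented cycle of $G$ that avoids the idle intervals.

An edge of this cycle joins a move to a later move of the same round, or is a climber's edge from a round $w$ to the round $w+1$, or is a descender's edge from a round $w$ to the round $w-1$. Edges of the first kind alone form no cycle. So edges of the second and third kinds both occur, and the loop contains segments of colours $0$ and $n+1$.

It follows that each of the $n+1$ pairs
\[(n,n+1),\quad(n,n-1),\quad(n-1,n-2),\quad\dots,\quad(1,0)\]
occurs as the pair of colours of two consecutive segments. In each case, the twist of the second segment precedes the twist of the first one in the definition of $f$. So the second segment belongs to a later iterate than the first. This can happen at most $q$ times along the loop. Hence $q\geq n+1$, a contradiction.
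\end{proof}

\section{Exact intervals of rotation in covering spaces}

In this section $f\in\Homeo_*(S)$, and we use the notation of Paragraph~\ref{ss:covers}.

\subsection{Annular covering spaces}

\begin{lemma}\label{le:annulus}
Let $T\in\G_V$ be primitive and have the intersection property. Suppose that $\hat f$ has, on the extended annulus, a compactly supported ergodic measure with rotation number $a>0$. Then $(\kappa_T,a')$ is an exact interval of rotation for every $a'\in(0,a)$. If $V=S$, so is $(\kappa_T,a)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:PB}(1) to a boundary point and a typical point of the measure. For each irreducible $p/q\in(0,a)$ we get $\tilde z\in\tilde V$ with $\tilde f^q(\tilde z)=T^p\tilde z$. If $V=S$ and $a=p/q$, Theorem~\ref{th:PB}(2) gives a periodic point of $T^{-p}\tilde f^q$ in $\tilde V$, and Brouwer's theorem gives a fixed point.

Let $q/j$ be the period of the projection of $\tilde z$ to $S$, and write $\tilde f^{q/j}(\tilde z)=R\tilde z$. Then $R^j=T^p$. So $R$ commutes with $T^p$ and is a power of $T$. Thus $j$ divides both $p$ and $q$, and $j=1$. Finally, an orbit determines its period $q$ and the conjugacy class of $T^p$ in $\G_V$. So different fractions give different orbits.
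\end{proof}

The first case of the next lemma is proved in \cite[Section~4.2]{GLP}. We include a short argument that covers both cases.

\begin{lemma}\label{le:intersection}
An element $T\in\G_V\setminus\{\Id\}$ has the intersection property in each of the following cases:
\begin{enumerate}
\item $f$ preserves a measure $\lambda$ with total support and $[T]\wedge\rot_f(\lambda)=0$;
\item $V=S$, and the axis of $T$ is crossed from right to left by a lift of the geodesic of a periodic orbit, and from left to right by another such lift.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an essential simple loop of $\hat V$ is disjoint from its image. Then one component $L$ of its complement satisfies $\hat f(\overline L)\subset L$. Choose a smooth function $\eta:\hat V\to[0,1]$ equal to $0$ outside $L$ and to $1$ on $\hat f(\overline L)$. We have $\eta\circ\hat f\geq\eta$, with strict inequality near $\partial L$.

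In case (2), $\hat f$ has orbits going from each end of $\hat V$ to the other one. This is incompatible with $\eta\circ\hat f\geq\eta$.

In case (1), push the compactly supported form $d\eta$ forward by the covering map $\hat V\to V$, and extend it by zero. We get a closed form $\alpha$ on $S$ that is Poincar\'e dual to $\pm[T]$. The integral $\int_{I(z)}\alpha$ vanishes for $z\notin V$. For $z\in V$ it is the finite sum of the numbers $\eta(\hat f(\hat z))-\eta(\hat z)$ over the lifts $\hat z$ of $z$. So it is nonnegative everywhere and positive on a nonempty open set. Hence $\langle[\alpha],\rot_f(\lambda)\rangle>0$, a contradiction.
\end{proof}

\subsection{Toral covering spaces}

We recall the proof of a classical fact about Fuchsian groups.

\begin{lemma}\label{le:torus}
If the axes of $T_1,T_2\in\G$ cross, then $K=\langle T_1,T_2\rangle$ is free with basis $(T_1,T_2)$, and $\D/K$ is homeomorphic to a once punctured torus.
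\end{lemma}

\begin{proof}
Subgroups of finite index in $\G$ need at least four generators. So $K$ has infinite index and is free. It is not cyclic, so $(T_1,T_2)$ is a basis, and $\D/K$ is a once punctured torus or a thrice punctured sphere.

Consider two hyperbolic elements of $\mathrm{SL}_2(\R)$, normalized as $A=\mathrm{diag}(t,t^{-1})$ and $B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then $\tr[A,B]=2-bc(t-t^{-1})^2$, and the fixed points of $B$ have product $-b/c$. So the axes cross if and only if $\tr[A,B]<2$. By Nielsen's theorem, the commutator of a basis of $K$ is independent of the basis, up to conjugacy and inversion. Hence the axes cross for every basis of $K$. If $\D/K$ were a thrice punctured sphere, two boundary geodesics of its convex core would give a basis with disjoint axes.
\end{proof}

\begin{proposition}\label{prop:torus}
Let $O_1$ and $O_2$ be periodic orbits that cross, with periods $n_1$ and $n_2$. For $p\geq1$ set $q_p=pn_1+n_2+1$. There are primitive exact intervals of rotation $(\kappa_p,a_p)$ such that
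\[a_p\geq\frac1{q_p}\qquad\text{and}\qquad a_p[\kappa_p]=\frac{p[O_1]+[O_2]}{q_p}.\]
Moreover $\ell(f)=+\infty$.
\end{proposition}

\begin{proof}
Choose lifts $\tilde z_i$ with $\tilde f^{n_i}(\tilde z_i)=T_i\tilde z_i$, such that the axes of $T_1$ and $T_2$ cross. Let $K=\langle T_1,T_2\rangle$. By Lemma~\ref{le:torus}, the one point compactification of $\D/K$ is a torus, and the classes $e_1,e_2$ of $T_1,T_2$ form a basis of its homology. The identity isotopy of $f$ lifts to $\D/K$ and extends to an isotopy of the torus that fixes the added point. The associated rotation set contains $0$, $e_1/n_1$ and $e_2/n_2$.

The vector $(pe_1+e_2)/q_p$ is interior to the triangle with these vertices. Theorem~\ref{th:franks} realizes it by a point fixed by the $q_p$-th iterate. This is not the added point, whose rotation vector is $0$. So there are $\tilde z\in\D$ and $W_p\in K$ such that $\tilde f^{q_p}(\tilde z)=W_p\tilde z$ and $W_p$ has class $pe_1+e_2$.

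Write $W_p=T^j$, with $j\geq1$ and $T$ primitive in $\G$. In $\D/K$, the closed geodesic of $W_p$ has algebraic intersection numbers $-e_1\wedge e_2$ and $p\,e_1\wedge e_2$ with those of $T_1$ and $T_2$. These numbers have opposite signs. By Lemma~\ref{le:intersection}(2), $T$ has the intersection property. The point $\tilde z$ projects to a periodic point of $\D/T$ with rotation number $j/q_p$. By Lemma~\ref{le:annulus}, we may take $(\kappa_p,a_p)=(\kappa_T,j/q_p)$.

It remains to estimate $\ell(f)$. The closed geodesics of the $W_p$ in $\D/K$ are pairwise distinct, because their homology classes are not proportional. They lie in the convex core, which is compact since $K$ is finitely generated and has no parabolic element. So there is $d$ such that each fiber of $\D/K\to S$ meets the core in at most $d$ points. A lift of an oriented geodesic of $S$ is determined by a lift of one of its tangent vectors. Hence each class occurs at most $d$ times among the $\kappa_p$, and $\ell(f)\geq d^{-1}\sum_p1/q_p=+\infty$.
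\end{proof}

\section{Periodic orbits with prescribed total homology}

To apply Theorem~\ref{th:PFH} we need smooth approximations with exactly the right rotation vector. The measure in the next lemma may be singular, or even purely atomic.

\begin{lemma}\label{le:approx}
Suppose that $f\in\Homeo_*(S)$ preserves a probability measure $\lambda$ with total support. Then $f$ is a uniform limit of smooth diffeomorphisms $h$, isotopic to the identity, each of which preserves an area form $\omega$ of total area $1$ with $\rot_h(\omega)=\rot_f(\lambda)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Thickening the vertices, edges and faces of a fine triangulation, we cover $S$ by open disks $D_1,\dots,D_m$ of diameter less than $\varepsilon$, which form three families of pairwise disjoint disks. We number them family by family. Let $(\chi_i)$ be a smooth partition of unity, with $\chi_i\not\equiv0$ compactly supported in $D_i$.

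Let $\mathcal H$ be a space of closed $1$-forms that projects isomorphically onto $H^1(S,\R)$. Let $E$ be the space of families $u=(u_i)$, where the $u_i:D_i\to\R$ are primitives of a common form $\alpha_u\in\mathcal H$, taken modulo the addition of one constant to all the $u_i$. This space has finite dimension. For a measure $\mu$ on $S$, set
\[Q_\mu(u,v)=\frac12\sum_{i,j}\int(u_i-u_j)(v_i-v_j)\chi_i\chi_j\,d\mu .\]
The form $Q_\lambda$ is positive definite on $E$. Indeed, if $Q_\lambda(u,u)=0$, then $u_i=u_j$ wherever $\chi_i\chi_j>0$, because $\lambda$ has total support. So $\alpha_u$ is exact, hence zero, and the $u_i$ are all equal to the same constant.

Choose diffeomorphisms $h_k$, isotopic to the identity through isotopies $I_k$, that converge uniformly to $f$. Choose area forms $\omega_k$ of total area $1$ that converge weakly to $\lambda$. Then $\omega'_k=(h_k)_*\omega_k$ also converges weakly to $\lambda$. For $\alpha\in\mathcal H$, the quantity
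\[e_k(\alpha)=\langle[\alpha],\rot_f(\lambda)\rangle-\int_S\Big(\int_{I_k(z)}\alpha\Big)\,\omega_k\]
tends to $0$. Given $v\in E$, define $2$-forms with compact support in $D_i$ by
\[\theta_i=\chi_i(\omega_k-\omega'_k)+\sum_j(v_i-v_j)\chi_i\chi_j\,\omega_k .\]
Their sum is $\omega_k-\omega'_k$, and for every $u\in E$ we have
\[\sum_i\int u_i\theta_i=\int\Big(\sum_iu_i\chi_i\Big)(\omega_k-\omega'_k)+Q_{\omega_k}(u,v).\]
The first term on the right tends to $0$, and $Q_{\omega_k}\to Q_\lambda$. So for large $k$ there is a unique $v=v^k$ such that
\begin{equation}\label{eq:flux}
\sum_i\int u_i\theta_i=e_k(\alpha_u)\qquad\text{for all }u\in E,
\end{equation}
and $v^k\to0$. Taking one $u_i$ equal to $1$ and the others equal to $0$ shows that $\int\theta_i=0$ for each $i$.

For $0\leq l\leq m$, set $\sigma_l=\chi_1+\dots+\chi_l$ and $\Omega_l=\omega'_k+\theta_1+\dots+\theta_l$. By antisymmetry,
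\[\Omega_l=(1-\sigma_l)\,\omega'_k+\sigma_l\,\omega_k+\sum_{i\leq l<j}(v_i-v_j)\chi_i\chi_j\,\omega_k .\]
For large $k$ the last sum is at least $-\frac12\sigma_l\omega_k$, so $\Omega_l$ is an area form. By Moser's theorem, an isotopy with compact support in $D_l$ ends at a diffeomorphism $\psi_l$ with $(\psi_l)_*\Omega_{l-1}=\Omega_l$.

Since $\Omega_0=\omega'_k$ and $\Omega_m=\omega_k$, the map $h=\psi_m\circ\dots\circ\psi_1\circ h_k$ preserves $\omega_k$. It is $3\varepsilon$-close to $h_k$. The contribution of $\psi_l$ to $\langle[\alpha_u],\rot_h(\omega_k)\rangle$ is
\[\int(u_l\circ\psi_l-u_l)\,\Omega_{l-1}=\int u_l\theta_l .\]
By \eqref{eq:flux}, $\rot_h(\omega_k)=\rot_f(\lambda)$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:family}
Under the hypotheses of Theorem~\ref{th:main}, let $p\geq1$ and $q\geq g$ be integers with $p/q\leq s$. Then $f$ has periodic orbits $O_1,\dots,O_r$, repetitions being allowed, such that each $[O_i]$ is nonzero, $\sum_i[O_i]=p\rho$, and the sum of the periods is at most $q+g-1$.
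\end{proposition}

\begin{proof}
Let $z_0$ be a contractible fixed point and $t=p/(qs)\in(0,1]$. The invariant measure $t\lambda+(1-t)\delta_{z_0}$ has total support and rotation vector $(p/q)\rho$. (The Dirac mass plays the role of the blow-up in \cite{Pr}.) Lemma~\ref{le:approx} gives area preserving diffeomorphisms $h_k\to f$ with this rotation vector. Composing with small Hamiltonian diffeomorphisms does not change the rotation vector, so we may assume that their periodic orbits are nondegenerate.

By Theorem~\ref{th:PFH}, for each $k$ there are points $\tilde z_i$ in a fixed compact subset of $\D$, positive integers $n_i$ and elements $T_i\in\G$ such that
\[\tilde h_k^{n_i}(\tilde z_i)=T_i\tilde z_i,\qquad\sum_in_i=q+g-1,\qquad\sum_i[T_i]=p\rho .\]
The lifts $\tilde h_k$ converge uniformly to $\tilde f$. So along a subsequence the number of points, the $n_i$ and the $T_i$ are constant, and the points converge. The limit points satisfy the same relations for $\tilde f$. We repeat the orbit of the $i$-th point $n_i/n'_i$ times, where $n'_i$ is its period, and discard the orbits with zero homology class.
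\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:cofinite}]
Let $\lambda$ be an invariant measure with total support and let $n$ be the period of $O$. There are three cases.

Suppose first that $O$ is contractible, so that $n\geq2$. Choose a maximal isotopy $I$. The orbit lies in a component $V$ of $\mathrm{dom}(I)$. The lift $\tilde f$ has no fixed point in $\tilde V$, and therefore no periodic point. So a lift $\tilde z$ of a point of $O$ satisfies $\tilde f^n(\tilde z)=T^j\tilde z$, with $T\in\G_V$ primitive and $j\geq1$. Since $j[T]=[O]=0$, we have $[T]=0$. Lemmas~\ref{le:intersection}(1) and~\ref{le:annulus} give an exact interval $(\kappa_T,a)$, and $a[\kappa_T]=0=\rot_f(O)$.

Suppose next that $O$ is not contractible and $[O]\wedge\rot_f(\lambda)=0$. Write $\kappa(O)=\kappa_T^j$, with $T\in\G$ primitive and $j\geq1$. The same two lemmas, with $V=S$, show that $(\kappa_T,j/n)$ is exact, and $(j/n)[\kappa_T]=\rot_f(O)$.

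Suppose finally that $[O]\wedge\rot_f(\lambda)\neq0$. Some ergodic component $\nu$ of $\lambda$ satisfies $[O]\wedge\rot_f(\nu)\neq0$. By Theorem~\ref{th:known}(1), there is a periodic orbit $O'$ with $[O]\wedge[O']\neq0$. The orbits $O$ and $O'$ cross. Proposition~\ref{prop:torus} gives exact intervals $(\kappa_p,a_p)$ with $a_p[\kappa_p]\to[O]/n$ as $p\to\infty$.

The last assertion of the theorem follows, since $f$ always has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Item (1).} We may assume that $\mathcal U$ is open. If $\nu$ is not the Dirac mass at a contractible fixed point, Theorem~\ref{th:known}(2) gives an orbit of period at least $2$ whose rotation vector is in $\mathcal U$. We conclude by Theorem~\ref{th:cofinite}. If $\nu$ is such a Dirac mass, then $\rot_f(\nu)=0$. Since $f\neq\Id$ and $\lambda$ has total support, some ergodic component of $\lambda$ is not a Dirac mass. By the previous case there is an exact interval $(\kappa,a)$, and it suffices to decrease $a$.

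\medskip
\emph{Item (2).} Apply Proposition~\ref{prop:family} with $p=1$ and $q=\max(g,\lceil1/s\rceil)$. We get orbits $O_1,\dots,O_r$ with nonzero homology classes adding up to $\rho$. Their periods $n_i$ add up to at most $n_0-1$.

If $[O_1]\wedge\rho=0$, write $\kappa(O_1)=\kappa_T^j$, with $T$ primitive and $j\geq1$. By Lemmas~\ref{le:intersection}(1) and~\ref{le:annulus}, $(\kappa_T,j/n_1)$ is exact, and $j/n_1\geq1/n_0$.

Otherwise $[O_1]\wedge[O_i]\neq0$ for some $i\neq1$, so $O_1$ and $O_i$ cross. Proposition~\ref{prop:torus} with $p=1$ gives a primitive exact interval of length at least $1/(n_1+n_i+1)\geq1/n_0$.

\medskip
\emph{Item (3).} If two periodic orbits, possibly equal, cross, then $\ell(f)=+\infty$ by Proposition~\ref{prop:torus}, and the entropy is positive by Theorem~\ref{th:known}(3). So suppose that no two orbits cross. The geodesics of the non-contractible periodic orbits are then simple, and any two are disjoint or equal up to orientation. In particular there are finitely many of them.

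For a large integer $q$, apply Proposition~\ref{prop:family} with $p=\lfloor sq\rfloor$. Let $n_i$ be the period of $O_i$ and let $\gamma_i$ be its oriented geodesic, which is non-separating because $[O_i]\neq0$. The class $\kappa(O_i)$ is that of $\gamma_i^{k_i}$ for some $k_i\geq1$, and
\[\sum_ik_i[\gamma_i]=p\rho .\]
The classes $[\gamma_i]$ have pairwise zero intersection numbers, so $[\gamma_i]\wedge\rho=0$ for every $i$.

We claim that $\sum_ik_i\geq p$. Among the loops $\beta$ transverse to the $\gamma_i$ with $[\beta]\wedge\rho\neq0$, choose one with the least number of crossings. It does not cross any $\gamma_i$ twice in the same direction. Otherwise we could cut it there into two loops with fewer crossings, and one of them would still have nonzero intersection with $\rho$. Hence $|[\beta]\wedge[\gamma_i]|\leq1$ for all $i$, and
\[p\leq\big|[\beta]\wedge p\rho\big|\leq\sum_ik_i .\]

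Since $\sum_in_i\leq q+g-1$, some index $i$ satisfies
\[\frac{k_i}{n_i}\geq\frac{\lfloor sq\rfloor}{q+g-1},\]
and the right side tends to $s$ as $q\to\infty$. One oriented geodesic $\gamma$ occurs as this $\gamma_i$ for infinitely many $q$. Let $T\in\G$ be a primitive element associated with $\gamma$. In the closed annulus that extends $\D/T$, the supremum of the rotation numbers of invariant measures is then at least $s$. By compactness and ergodic decomposition, it is attained by an ergodic measure. As $[T]\wedge\rot_f(\lambda)=0$, Lemmas~\ref{le:intersection}(1) and~\ref{le:annulus} show that $(\kappa_T,s)$ is an exact interval of rotation.
\end{proof}

\begin{thebibliography}{LWY}

\bibitem[BCL]{BCL} F. B\'eguin, S. Crovisier, F. Le Roux, \emph{Fixed point sets of isotopies on surfaces}, J. Eur. Math. Soc. 22 (2020).

\bibitem[CPZ]{CPZ} D. Cristofaro-Gardiner, R. Prasad, B. Zhang, \emph{Periodic Floer homology and the smooth closing lemma for area-preserving surface diffeomorphisms}, arXiv:2110.02925.

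\bibitem[F1]{F1} J. Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. 128 (1988), 139--151; erratum, 164 (2006), 1097--1098.

\bibitem[F2]{F2} J. Franks, \emph{Realizing rotation vectors for torus homeomorphisms}, Trans. Amer. Math. Soc. 311 (1989), 107--115.

\bibitem[FH]{FH} J. Franks, M. Handel, \emph{Periodic points of Hamiltonian surface diffeomorphisms}, Geom. Topol. 7 (2003).

\bibitem[GGL]{GGL} A. Garc\'ia-Sassi, P.-A. Guih\'eneuf, P. Lessa, \emph{Geodesic tracking and the shape of ergodic rotation sets}, arXiv:2312.06249.

\bibitem[Gu]{Gu} P.-A. Guih\'eneuf, \emph{A rotational hyperbolic theory for surface homeomorphisms}, arXiv:2511.14232.

\bibitem[GLP]{GLP} P.-A. Guih\'eneuf, P. Le Calvez, A. Passeggi, \emph{Area preserving homeomorphisms of surfaces with rational rotational direction}, arXiv:2305.05755.

\bibitem[GM]{GM} P.-A. Guih\'eneuf, E. Militon, \emph{Homotopic rotation sets for higher genus surfaces}, arXiv:2201.08593.

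\bibitem[H]{H} M. Handel, \emph{The rotation set of a homeomorphism of the annulus is closed}, Comm. Math. Phys. 127 (1990), 339--349.

\bibitem[L1]{L1} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. IH\'ES 102 (2005), 1--98.

\bibitem[L2]{L2} P. Le Calvez, \emph{Periodic orbits of Hamiltonian homeomorphisms of surfaces}, Duke Math. J. 133 (2006).

\bibitem[L3]{L3} P. Le Calvez, \emph{Conservative surface homeomorphisms with finitely many periodic points}, arXiv:2008.00306.

\bibitem[LT]{LT} P. Le Calvez, F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. 212 (2018).

\bibitem[Lel]{Lel} G. Lellouch, \emph{Sur les ensembles de rotation des hom\'eomorphismes de surface en genre $\geq2$}, PhD thesis, Sorbonne Universit\'e, 2019.

\bibitem[LWY]{LWY} H. Liu, J. Wang, J. Yan, \emph{The growth of the number of periodic orbits for annulus homeomorphisms and non-contractible closed geodesics on Riemannian or Finsler $\R P^2$}, arXiv:2211.10913.

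\bibitem[MZ]{MZ} M. Misiurewicz, K. Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. 40 (1989), 490--506.

\bibitem[Pr]{Pr} R. Prasad, \emph{Periodic points of rational area-preserving homeomorphisms}, Ergodic Theory Dynam. Systems (2025), doi:10.1017/etds.2025.10; arXiv:2305.05876.

\end{thebibliography}

\end{document}
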